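\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\half}{\tfrac12}

\title{Within One Seat of Every Quota:\\
Balanced Multi-Winner Voting in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In apportionment, lower, near, and upper quota can be satisfied together. Their
counterparts in approval-based multi-winner voting are EJR+, justified near quota
(JNQ), and justified upper quota (JUQ). Once all seats have to be filled, far less is
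known about these axioms. It was open even whether a committee satisfying JNQ alone can
be found in polynomial time.

We give a polynomial-time rule that fills all seats and satisfies JNQ. On every
instance it also satisfies one of EJR+ and JUQ exactly, and the other up to a single
seat. The proof rests on an interpolation lemma, which turns an elimination sequence
that leaves too few candidates and one that leaves too many into one that leaves exactly
the right number.

We further satisfy all three axioms exactly on a class of profiles that contains
apportionment. Finally, we answer a second open question by giving an election in which
no Thiele rule satisfies EJR+ and JUQ, even if its weights are tailored to that
election.
\end{abstract}

\section{Introduction}

Suppose that an electorate uses approval ballots to choose a committee of $k$ candidates
\citep{LS23}. A group that makes up a tenth of the voters has a \emph{quota} of $k/10$
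seats, and we would like its representation to be close to this number. One half of this
requirement, that no group receives too little, is by now well understood. Work on it
leads from justified representation \citep{ABC17} through EJR+ \citep{BP23} to the
recent proof that the core is non-empty \citep{BGP26}.

\citet{BLMNP26} began a systematic study of the other half, which matters for instance
when a committee has to be protected against capture by a minority \citep{CS21}. They
carried two classical apportionment axioms \citep{BY01} over to approval ballots.
\emph{Justified upper quota} (JUQ) forbids avoidable overrepresentation.
\emph{Justified near quota} (JNQ) asks that no exchange of candidates bring both affected
groups closer to their quotas. If seats may stay empty, both are compatible with EJR+
\citep{BLMNP26,Bay26}. For \emph{exhaustive} committees, which have exactly $k$ members,
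\citet{BLMNP26} show that Sainte-Lagu\"e Approval Voting (SLAV) satisfies JNQ, while all
other rules that they examine fail it.

SLAV has two drawbacks. It is NP-hard to compute \citep{SFL16}, and it can be arbitrarily
far from both lower and upper quota. To see the latter, consider a party-list election
with one party of $360$ voters and $120$ small parties. If each small party has two
voters and $k=200$, then the large party has a quota of $120$, but SLAV gives it $90$
seats. If each small party has one voter and $k=160$, the quota is again $120$, and SLAV
gives it all $160$ seats. For party lists, the method of largest remainders avoids both
problems. With overlapping ballots, however, removing a single candidate can make many
others necessary. Natural procedures therefore jump from committees that are too small
to committees that are too large.

We show how to bridge such jumps, and obtain the following results.
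\begin{itemize}
\item An exhaustive committee satisfying JNQ can be computed in polynomial time. This
answers a question of \citet[Section~4]{BLMNP26}.

\item The same committee satisfies one of EJR+ and JUQ exactly, and misses the other by
at most one seat (Theorem~\ref{thm:main}). To our knowledge, no exhaustive rule
satisfying JNQ was known to stay within any constant number of seats of either quota.

\item All three axioms can be satisfied exactly, in polynomial time, whenever candidates
that share a supporter have quotas in the same half-seat interval
(Theorem~\ref{thm:graded}). This covers apportionment, as well as all profiles in which
the candidates are equally popular.

\item There is an election in which every committee that is optimal for some Thiele rule
violates EJR+ or JUQ (Theorem~\ref{thm:thiele}). This answers a question of
\citet[Section~5]{BLMNP26} in the negative.
\end{itemize}
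These results fall short of exact compatibility in general. We do not know whether the
one-seat tolerance in Theorem~\ref{thm:main} can be removed.

Two of our ingredients come from earlier work. We start from the Greedy Justified
Candidate Rule of \citet{BP23}. Eliminating candidates in order of increasing support, so
that later removals cannot hurt earlier ones, is the idea behind the two elimination
rules of \citet{BLMNP26}. What we add is a way of controlling the size of the outcome,
and a construction that keeps JNQ intact while doing so.

\section{Model and Quota Axioms}\label{sec:model}

An \emph{instance} consists of voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates, a
ballot $A_i\subseteq C$ for each voter, and a target size $k$ with $1\le k\le m$. The
\emph{supporters} of $c$ are $N(c)=\{i\in N\colon c\in A_i\}$, and we assume that this
set is non-empty. The \emph{quota} of $N'\subseteq N$ is $q(N')=k|N'|/n$, and we write
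$q_c=q(N(c))$. For $X\subseteq C$, let
\[
u_i(X)=|A_i\cap X|\qquad\text{and}\qquad \mu_c(X)=\min_{i\in N(c)}u_i(X)
\]
be the satisfaction of voter $i$ and that of the least satisfied supporter of $c$. The
first axiom below is due to \citet{BP23}, and the other three to \citet{BLMNP26}.

\begin{definition}\label{def:axioms}
Let $W\subseteq C$. In the following, $c$ ranges over $W$, $d$ over $C\setminus W$, and
$N'$ over the non-empty subsets of $N(d)$. The set $W$ satisfies
\begin{itemize}
\item \emph{EJR+} if there are no $d,N'$ with $u_i(W)<\floor{q(N')}$ for all $i\in N'$;
\item \emph{upper quota} (UQ) if $\mu_c(W)\le\ceil{q_c}$ for every $c$;
\item \emph{JUQ} if there are no $c,d,N'$ with $\mu_c(W)>\ceil{q_c}$ and
\[
u_i\bigl((W\cup\{d\})\setminus\{c\}\bigr)\le\ceil{q(N')}\quad\text{for all }i\in N';
\]
\item \emph{JNQ} if there are no $c,d,N'$ with
\begin{align}
u_i(W)-q_c&>\half\cdot\mathbf 1[d\notin A_i]&&\text{for all }i\in N(c),\label{eq:over}\\
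q(N')-u_i(W)&>\half\cdot\mathbf 1[c\notin A_i]&&\text{for all }i\in N'.\label{eq:under}
\end{align}
\end{itemize}
\end{definition}

Clearly, UQ implies JUQ. We measure the distance from lower and upper quota as follows.

\begin{definition}
A set $W$ satisfies \emph{EJR+ up to one seat} if, for every $d\notin W$, every non-empty
$N'\subseteq N(d)$ contains a voter $i$ with $u_i(W)\ge\floor{q(N')}-1$. It satisfies
\emph{UQ up to half a seat} if $\mu_c(W)\le\ceil{q_c+\half}$ for every $c\in W$.
\end{definition}

Note that $\ceil{q_c+\half}\le\ceil{q_c}+1$. We will round quotas in two ways, downwards
and to the nearest integer:
\[
f(c)=\floor{q_c},\qquad g(c)=\ceil{q_c-\half}.
\]
Accordingly, we partition the candidates into the \emph{classes}
\[
L_\ell=\{c\colon \ell\le q_c\le \ell+\half\},\qquad
H_\ell=\{c\colon \ell+\half<q_c<\ell+1\}\qquad(0\le\ell\le k),
\]
ordered as $L_0,H_0,L_1,H_1,\dots$. On $L_\ell$ we have $f=g=\ell$, and on $H_\ell$ we
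have $f=\ell$ and $g=\ell+1$. Thus both $f$ and $g$ are non-decreasing along the classes.
We write $C^{>c}$ for the union of all classes that come strictly after the class of $c$.

Finally, we recall the Greedy Justified Candidate Rule \citep{BP23}. It starts with
$G=\emptyset$. For $\ell=k,k-1,\dots,1$, it adds candidates one at a time for as long as
there is a $d\notin G$ with $q(\{i\in N(d)\colon u_i(G)<\ell\})\ge\ell$. We need its
guarantee in the following form, and repeat the short argument.

\begin{lemma}[\citealp{BP23}]\label{lem:gjcr}
The resulting set $G$ has at most $k$ members. Moreover, let $d\notin G$, let
$N'\subseteq N(d)$, and let $\ell\ge1$ be an integer with $q(N')\ge\ell$. Then some voter
in $N'$ approves at least $\ell$ candidates $c\in G$ with $q_c\ge\ell$. In particular,
$G$ satisfies EJR+.
\end{lemma}

\begin{proof}
The second claim holds because round $\ell$ ended without adding $d$, and every candidate
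added until then has quota at least $\ell$. For the first claim, whenever $d$ is added in
round $\ell$, split a charge of $1$ equally among its supporters of satisfaction below
$\ell$. Each of them pays at most $k/(n\ell)$. A voter whose last payment is in round
$\ell$ pays at most $\ell$ times, and at most $k/(n\ell)$ each time. Hence the total
charge $|G|$ is at most $k$.
\end{proof}

\section{Controlling the Committee Size}\label{sec:interpolation}

In this section, we study elimination procedures that have some freedom of choice. Fix an
order of the candidates and a \emph{base set} $B\subseteq C$.

\begin{definition}
A \emph{run} starts with the \emph{current set} $X=C$ and makes two passes, each in the
fixed order. The first pass visits the candidates of $C\setminus B$. The second pass
visits all candidates of $C$. At each visit, the candidate is either kept in $X$ or
removed from it; nothing happens if it has been removed already. The current set after
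the first pass is the \emph{pool} of the run, and the current set after the second pass
is its \emph{outcome}.

A \emph{policy} specifies, for each set $X$ and each $c\in X$, whether $c$ may be kept
and whether $c$ may be removed when the current set is $X$. A run is \emph{admissible} if
its second pass obeys the policy. The first pass is unrestricted. A function
$b\colon C\to\mathbb Z$ is a \emph{bar} for the policy if $c$ may be kept whenever
$\mu_c(X)\le b(c)$, and may be removed whenever $\mu_c(X)\ge b(c)$.
\end{definition}

A policy with a bar therefore allows both decisions when $\mu_c(X)=b(c)$. It is free to
allow any further decisions, which will be important later. We say that a run proceeds
\emph{greedily} if it keeps every candidate in the first pass, and keeps $c$ in the
second pass exactly when $\mu_c(X)\le b(c)$. Greedy decisions are always allowed. They
can, however, make the size of the outcome very sensitive to the pool.

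\begin{example}\label{ex:jump}
Take the ballots $\{c,e\},\{c,d_1\},\dots,\{c,d_t\}$, the order $c,e,d_1,\dots,d_t$, and
the bar $b\equiv1$. From the pool $C\setminus\{e\}$, a greedy second pass keeps $c$ and
removes every $d_j$. From the pool $C$, it removes $c$ and keeps everything else. One
additional candidate thus changes the size of the outcome from $1$ to $t+1$.
\end{example}

The freedom at the bar turns out to be enough to reach every intermediate size.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Consider a policy with a given bar $b$. From two admissible runs whose outcomes have size
at most $k$ and at least $k$, respectively, we can compute in polynomial time an
admissible run whose outcome has size exactly $k$.
\end{lemma}

\begin{proof}
Call a run \emph{small} if its outcome has size at most $k$, and \emph{large} if its
outcome has size at least $k$. For $j=0,1,2,\dots$, we maintain a small and a large
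admissible run that agree on the first $j$ visits. After the last visit the two runs
coincide, so their outcome has size $k$.

Suppose that the runs agree on the first $j$ visits and differ at visit $j+1$. They have
the same current set at this point; one of them keeps the visited candidate $c$, and the
other removes it. We define two new runs, both of which begin with the $j$ common
decisions. The run $R$ keeps $c$ and then proceeds greedily. The run $R'$ removes $c$ and
then copies the decisions of $R$ on all other candidates.

Both decisions at visit $j+1$ are allowed, since each is taken by one of the given runs.
Hence $R$ is admissible. Now consider a later visit, in the second pass, to a candidate
$d\ne c$ that is still present. If the current set of $R$ is $X$, then that of $R'$ is
$X'=X\setminus\{c\}$, and so
\[
\mu_d(X)-1\le\mu_d(X')\le\mu_d(X).
\]
If $R$ keeps $d$, then $\mu_d(X')\le\mu_d(X)\le b(d)$. If $R$ removes $d$, then
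$\mu_d(X)\ge b(d)+1$ and therefore $\mu_d(X')\ge b(d)$. In both cases the copied decision
is allowed, so $R'$ is admissible too.

The outcomes of $R$ and $R'$ differ at most in $c$. Consequently, both runs are small or
both are large. If both are small, we replace our small run by whichever of $R$ and $R'$
agrees with our large run at visit $j+1$. Otherwise, we replace our large run by
whichever agrees with our small run at that visit. There are at most $2m$ visits, and for
each we compute at most two runs.
\end{proof}

\section{Balancing Winners and Losers}\label{sec:pivot}

A violation of JNQ involves a winner and a loser. We can thus exclude it through a
condition on the winners alone, or through a condition on the losers alone. In this
section, we give one condition of each kind and then construct a set that meets both.

\subsection{Secure Winners and Content Losers}

\begin{definition}
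A candidate $c\in X$ is \emph{secure} in $X$ if at least one of the following holds:
\begin{enumerate}[label=(S\arabic*)]
\item $\mu_c(X)\le f(c)$;
\item $C^{>c}\subseteq X$ and $q(\{i\in N(c)\colon u_i(X)\le f(c)+1\})>f(c)+\half$.
\end{enumerate}
A candidate $d\notin X$ is \emph{content} with $X$ if
\[
\mu_d(X)\ge f(d)\qquad\text{and}\qquad
q(\{i\in N(d)\colon u_i(X)\le f(d)\})\le f(d)+\half.
\]
\end{definition}

Condition (S2) can only hold for a candidate in a class $H_\ell$. Every secure candidate
therefore has $\mu_c(X)\le g(c)\le\ceil{q_c}$. For contentment, only satisfaction up to
$g(d)$ matters.

\begin{observation}\label{obs:content}
Let $d\notin X'$. Then $d$ is content with $X'$ if $\mu_d(X')\ge g(d)$. The same holds if
$d$ is content with some $X$ and $u_i(X')\ge\min\{u_i(X),g(d)\}$ for all $i\in N(d)$.
\end{observation}

\begin{proof}
In both cases $\mu_d(X')\ge f(d)$, since $g(d)\ge f(d)$. If $d\in L_\ell$, the second
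requirement follows from $q_d\le\ell+\half$. If $d\in H_\ell$, then $g(d)=\ell+1$. The
set of supporters with $u_i(X')\le\ell$ is then empty in the first case, and contained in
the corresponding set for $X$ in the second.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $W\subseteq C$.
\begin{enumerate}[label=(\roman*)]
\item If each $c\in W$ is secure in some superset of $W$, which may depend on $c$, then
$W$ satisfies UQ and JNQ.
\item If each $d\notin W$ is content with $W$, then $W$ satisfies EJR+ and JNQ.
\item If $\mu_d(W)\ge\ceil{q_d}$ for each $d\notin W$, then $W$ satisfies EJR+, JNQ, and
JUQ.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $c$ is secure in $X\supseteq W$, then $\mu_c(W)\le\mu_c(X)\le\ceil{q_c}$. This
gives UQ. Suppose that $c,d,N'$ violate JNQ, let $c$ be secure in $X\supseteq W$, and put
$\ell=f(c)$. By \eqref{eq:over}, every supporter of $c$ has $u_i(W)\ge\ell+1$. So (S1)
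fails and (S2) holds. Let $M=\{i\in N(c)\colon u_i(X)\le\ell+1\}$, so that
$q_c\ge q(M)>\ell+\half$.

Every $i\in M$ has $u_i(W)=u_i(X)=\ell+1$. Thus $u_i(W)-q_c<\half$, and \eqref{eq:over}
forces $d\in A_i$. This shows $M\subseteq N(d)$. It also shows $d\notin X$, because the
voters in $M$ approve nothing in $X\setminus W$. As $C^{>c}\subseteq X$, the class of $d$
is not later than that of $c$, and hence $q_d<\ell+1$.

By \eqref{eq:under}, every $i\in N'$ has $u_i(W)<q(N')\le q_d<\ell+1$. Such a voter is
not a supporter of $c$. Hence $N'$ is disjoint from $M$, and \eqref{eq:under} gives
$q(N')>\half$. But then $q_d\ge q(M)+q(N')>\ell+1$, a contradiction.

(ii) EJR+ follows from $\mu_d(W)\ge\floor{q_d}$. Suppose that $c,d,N'$ violate JNQ, and
put $\ell=f(d)$. Every $i\in N'$ has $\ell\le u_i(W)<q(N')<\ell+1$, so $u_i(W)=\ell$.
Since $d$ is content, $q(N')\le\ell+\half$. Now \eqref{eq:under} forces
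$N'\subseteq N(c)$. Thus $q_c\ge q(N')>u_i(W)$ for $i\in N'$, contradicting
\eqref{eq:over}.

(iii) By Observation~\ref{obs:content} and (ii), only JUQ remains. Suppose that $c,d,N'$
violate it, and let $W'=(W\cup\{d\})\setminus\{c\}$. Each $i\in N'$ approves $d$ and has
$u_i(W')\le\ceil{q(N')}\le\ceil{q_d}\le u_i(W)$, so she approves $c$ as well. Therefore
$N'\subseteq N(c)$, and $u_i(W)=u_i(W')\le\ceil{q(N')}\le\ceil{q_c}$ for $i\in N'$. This
contradicts $\mu_c(W)>\ceil{q_c}$.
\end{proof}

\subsection{The Pivot Set}

The next lemma provides a set from which we can move towards smaller committees while the
winners stay secure, and towards larger committees while the losers stay content. Its own
size may lie on either side of $k$.

\begin{lemma}\label{lem:pivot}
We can compute in polynomial time a \emph{pivot set} $Z\subseteq C$, that is, a set such
that every $c\in Z$ is secure in $Z\cup C^{>c}$ and every $d\notin Z$ is content with
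$Z$.
\end{lemma}

\begin{proof}
Start with $X=C$ and treat the classes in order. For a class $K$ on which $f=\ell$, apply
the following moves until neither is possible:
\begin{itemize}
\item remove a candidate $c\in K\cap X$ that is not secure in $X$;
\item add a candidate $d\in K\setminus X$ that is not content with $X$.
\end{itemize}
Let $Z$ be the final set. While $K$ is being treated, all later classes are contained in
$X$, so the first half of (S2) holds automatically.

A removed candidate fails (S1), so its supporters still have satisfaction at least $\ell$
after the removal. All of $K$ is present at the start. Hence every $d\in K\setminus X$
satisfies $\mu_d(X)\ge\ell$ throughout the treatment of $K$. Now consider the potential
\[
\Phi(X)=q(\{i\in N\colon u_i(X)\ge\ell+1\})-(\ell+\half)\,|K\cap X|.
\]
Removing $c$ lowers the first term by $q(\{i\in N(c)\colon u_i(X)=\ell+1\})$. This is at
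most $\ell+\half$ because $c$ fails (S2), so $\Phi$ does not decrease. Adding $d$ raises
the first term by $q(\{i\in N(d)\colon u_i(X)=\ell\})$. This exceeds $\ell+\half$ because
$d$ is not content although $\mu_d(X)\ge\ell$, so $\Phi$ strictly increases. The values
of $\Phi$ are multiples of $1/(2n)$ between $-(k+1)m$ and $k$. Thus there are $O(nkm)$
additions, and at most $m$ more removals than additions.

When the treatment of $K$ ends, $X=Z\cup C^{>c}$ for any $c\in K$. The members of
$K\cap Z$ are secure in this set, as required, and every $d\in K\setminus Z$ is content
with it. Any candidate $c'$ that is removed afterwards lies in a later class, so its
supporters retain satisfaction at least $f(c')\ge g(d)$. By
Observation~\ref{obs:content}, $d$ is content with $Z$.
\end{proof}

\section{Combining the Three Quota Axioms}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
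For every instance, we can compute in polynomial time a committee $W$ of size exactly $k$
that satisfies JNQ together with at least one of the following:
\begin{enumerate}[label=(\alph*)]
\item UQ (and hence JUQ), and EJR+ up to one seat;
\item EJR+, and UQ up to half a seat;
\item EJR+ and JUQ.
\end{enumerate}
\end{theorem}

Let $G$ be the set from Lemma~\ref{lem:gjcr} and let $Z$ be a pivot set. We order the
candidates by class, and within each class we put the non-members of $Z$ before the
members of $Z$. The \emph{pivot run} keeps everything in the first pass and removes
exactly the candidates outside $Z$ in the second. By the choice of the order, its current
set is $Z\cup C^{>c}$ when the second pass visits a candidate $c\in Z$. When the second
pass visits a candidate $d\notin Z$, its current set contains $Z\cup\{d\}$.

We use two policies, and show that the pivot run is admissible for both.

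\subsection{Committees Smaller Than the Pivot Set}

The \emph{lower policy} is used with the base set $B=G$. It allows keeping $c$ if $c$ is
secure in the current set $X$, and removing $c$ if $\mu_c(X)\ge f(c)$. By (S1), the
function $f$ is a bar for this policy.

\begin{lemma}\label{lem:lower}
The pivot run is admissible for the lower policy. The outcome of every admissible run
satisfies JNQ, UQ, and EJR+ up to one seat.
\end{lemma}

\begin{proof}
The pivot run keeps only secure candidates. When it removes $d$ from $X$, we have
$\mu_d(X)\ge\mu_d(Z)\ge f(d)$. So it is admissible.

Let $W$ be the outcome of any admissible run. Each member of $W$ was secure in the
current set when the second pass visited it, and that set contains $W$.
Lemma~\ref{lem:sufficient}(i) gives JNQ and UQ.

Now let $d\notin W$, let $N'\subseteq N(d)$ be non-empty, and put $\ell=\floor{q(N')}$.
We may assume $\ell\ge1$. Consider the final part of the second pass, which visits the
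candidates with $f\ge\ell$; note that $d$ is one of them. A removal in this part leaves
every affected voter with satisfaction at least $\ell-1$. It therefore suffices to find a
voter in $N'$ whose satisfaction is at least $\ell-1$ at some point of this part.

If $d$ is in the pool, it is removed during this part, and every voter in $N'$ qualifies
right after its removal. If $d$ is not in the pool, then $d\notin G$. All candidates
$c\in G$ with $q_c\ge\ell$ are still present when this part begins, so by
Lemma~\ref{lem:gjcr} some voter in $N'$ then has satisfaction at least $\ell$.
\end{proof}

\subsection{Committees Larger Than the Pivot Set}

The \emph{upper policy} is used with the base set $B=C$, so the first pass is empty. It
allows keeping $c$ if $\mu_c(X)\le g(c)+1$, and removing $c$ if
\begin{equation}\label{eq:floor}
u_i(X\setminus\{c\})\ge\min\{u_i(Z),g(c)\}\qquad\text{for all }i\in N(c).
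\end{equation}
Since $\mu_c(X)\ge g(c)+1$ implies \eqref{eq:floor}, the function $g+1$ is a bar for this
policy.

\begin{lemma}\label{lem:upper}
The pivot run is admissible for the upper policy. The outcome of every admissible run
satisfies JNQ, EJR+, and UQ up to half a seat.
\end{lemma}

\begin{proof}
The pivot run keeps only secure candidates, and these have $\mu_c(X)\le g(c)$. Its
removals satisfy \eqref{eq:floor}, because the current set always contains $Z$.

Let $W$ be the outcome of any admissible run. Each $c\in W$ has
$\mu_c(W)\le g(c)+1=\ceil{q_c+\half}$, which is UQ up to half a seat. Next, let
$d\notin W$ and $i\in N(d)$, and let $c$ be the last candidate of $A_i$ to be removed.
Then $c$ equals $d$ or comes after it, so $g(c)\ge g(d)$. By \eqref{eq:floor},
$u_i(W)\ge\min\{u_i(Z),g(d)\}$. Since $d$ is content with $Z$,
Observation~\ref{obs:content} shows that it is content with $W$.
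Lemma~\ref{lem:sufficient}(ii) gives EJR+ and JNQ.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $G$, $Z$, and the order of the candidates.

\emph{Case 1: $|Z|\ge k$.} We use the lower policy. The run that removes all of
$C\setminus G$ in the first pass and then proceeds greedily is admissible, and its
outcome has size at most $|G|\le k$. Apply Lemma~\ref{lem:interpolation} to this run and
the pivot run. By Lemma~\ref{lem:lower}, the resulting committee of size $k$ satisfies
JNQ and~(a).

In the remaining cases we use the upper policy. Let $U$ be the outcome of its greedy run.

\emph{Case 2: $|Z|<k\le|U|$.} Apply Lemma~\ref{lem:interpolation} to the pivot run and
the greedy run. By Lemma~\ref{lem:upper}, the resulting committee of size $k$ satisfies
JNQ and~(b).

\emph{Case 3: $|Z|<k$ and $|U|<k$.} The greedy run starts with $m\ge k$ candidates and
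removes one at a time, so at some point its current set $W$ has size $k$. The removal of
a candidate $c$ leaves its supporters with satisfaction at least $g(c)+1$, and $g$ is
non-decreasing along the order. Hence $\mu_d(W)\ge g(d)+1\ge\ceil{q_d}$ for every
$d\notin W$. By Lemma~\ref{lem:sufficient}(iii), $W$ satisfies JNQ and~(c).

Every step takes polynomial time.
\end{proof}

\begin{corollary}
There is an exhaustive polynomial-time voting rule that satisfies JNQ.
\end{corollary}

\subsection{Exact Compatibility on Graded Profiles}

The tolerance in Theorem~\ref{thm:main} is what we pay for jumps like the one in
Example~\ref{ex:jump}. They are an obstacle only if removing a candidate can hurt the
supporters of a candidate with a higher rounded quota. Call a profile \emph{graded} if
every ballot is contained in a single class. Apportionment instances are graded. So are
all profiles in which the candidates have equally many supporters, however the ballots
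overlap.

\begin{theorem}\label{thm:graded}
For a graded profile, we can compute in polynomial time a committee of size exactly $k$
that satisfies EJR+, JNQ, and JUQ.
\end{theorem}

\begin{proof}
Let $\ell_i$ be the common value of $f$ on $A_i$, with $\ell_i=0$ if $A_i$ is empty. For
$c\in W$, the supporters of $c$ approve nothing in $C^{>c}$, so they have the same
satisfaction in $W$ and in $W\cup C^{>c}$. In this proof, we call $c$ secure if it is
secure in $W\cup C^{>c}$.

\emph{Phase 1.} Start with $W=G$ and repeat the following round. Remove insecure members
one at a time until none is left. If $|W|=k$, stop. Otherwise, add a candidate that is
not content with $W$, or go to Phase~2 if there is none. The size of $W$ never exceeds
$k$.

A removal leaves each affected voter $i$ with satisfaction at least $\ell_i$, so she
cannot be part of an EJR+ violation. Hence EJR+ is preserved throughout. If we stop in
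this phase, Lemma~\ref{lem:sufficient}(i) supplies UQ and JNQ.

To bound the number of moves, note that $\sum_i\min\{u_i(W),\ell_i\}$ never decreases. It
increases whenever we add a candidate $d$ with $\mu_d(W)<f(d)$, which thus happens at
most $nk$ times. For all other moves, the argument of Lemma~\ref{lem:pivot} applies to
the potential
\[
q(\{i\in N\colon u_i(W)\ge\ell_i+1\})-\sum_{c\in W}\bigl(f(c)+\half\bigr):
\]
removals do not decrease it, and additions increase it by at least $1/(2n)$. So the phase
has polynomial length.

\emph{Phase 2.} Now $|W|<k$ and all losers are content. While some $d\notin W$ has
$\mu_d(W)<\ceil{q_d}$, add $d$, remove members $c$ with $\mu_c(W)>\ceil{q_c}$ one at a
time until none is left, and stop if $|W|=k$.

Removing $c$ leaves its supporters with satisfaction at least $\ceil{q_c}\ge g(c)$, and
every candidate that they approve has the same value of $g$. By
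Observation~\ref{obs:content}, all losers stay content. If we stop, $W$ therefore
satisfies UQ and, by Lemma~\ref{lem:sufficient}(ii), also EJR+ and JNQ. If instead no
such $d$ remains, we fill the open seats arbitrarily and apply
Lemma~\ref{lem:sufficient}(iii).

Finally, an added candidate $d$ was content, so $\mu_d(W)=f(d)<\ceil{q_d}$. Its quota is
thus not an integer, and adding it increases the number of voters with
$u_i(W)\ge\ell_i+1$. This number decreases only when a candidate with an integer quota is
removed, and such a candidate never returns. Hence there are at most $n(m+1)$ additions.
\end{proof}

\section{Limits of Thiele Rules}\label{sec:thiele}

A \emph{Thiele rule} is given by weights $1=w(1)\ge w(2)\ge\dots\ge0$. It selects the
committees $W$ of size $k$ that maximize $\sum_{i\in N}\sum_{s=1}^{u_i(W)}w(s)$. No fixed
Thiele rule satisfies both EJR+ and JUQ \citep{BLMNP26}. In apportionment, however, every
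instance has \emph{some} divisor method that meets lower and upper quota on it
\citep{CCSTV25}. \citet{BLMNP26} ask whether the analogous statement holds for Thiele
rules, which would have given a direct route to compatibility. It does not hold.

\begin{theorem}\label{thm:thiele}
There is an instance in which, for every choice of weights, every committee selected by
the corresponding Thiele rule violates EJR+ or JUQ.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Ballot & Number of voters\\
\midrule
$\{z\}$ & $24$\\
$\{b_1,b_2\}$ & $18$\\
$\{a_1,a_2\}$ & $9$\\
$\{r_s,t_j\}$ for $s\in\{1,2\}$ and $j\in\{1,2,3,4\}$ & $1$ each\\
$\{t_j\}$ for $j\in\{1,2,3,4\}$ & $1$ each\\
\bottomrule
\end{tabular}
\caption{The instance for Theorem~\ref{thm:thiele}, with $n=63$ and $k=7$.}
\label{tab:thiele}
\end{table}

\begin{proof}
Consider the instance in Table~\ref{tab:thiele}, where nine voters correspond to one
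seat. Suppose that a committee $W$ of size $7$ satisfies EJR+ and JUQ. By EJR+, it
contains $z$, $b_1$, $b_2$, and, without loss of generality, $a_1$. Hence some $t_j$ is
not in $W$. If $a_2\in W$, then $\mu_{a_2}(W)=2>\ceil{q_{a_2}}$, and $a_2$, $t_j$, and
the voter with ballot $\{t_j\}$ violate JUQ. So the other three members of $W$ come from
$\{r_1,r_2,t_1,\dots,t_4\}$.

Write $x=w(2)$. These three members contribute $9+2x$, $8+2x$, or $9$ to the score,
according to whether two, one, or none of them belong to $\{r_1,r_2\}$. The score of $W$
is therefore at most
\[
24+18(1+x)+9+(9+2x)=60+20x.
\]
The committee $\{z,b_1,b_2,a_1,a_2,r_1,r_2\}$ has score $59+27x$, so $W$ can only be
optimal if $x\le1/7$. The committee $\{z,b_1,a_1,t_1,t_2,t_3,t_4\}$ has score $63$, so
$W$ can only be optimal if $x\ge3/20$. As $1/7<3/20$, it is never optimal.
\end{proof}

Since the theorem concerns all optimal committees, it extends to every refinement of a
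Thiele rule, including the composite Thiele rules of \citet{BLMNP26}. The axioms
themselves are compatible in this instance: the committee
$\{z,b_1,b_2,a_1,t_1,t_2,t_3\}$ satisfies UQ, and all losers are content with it.

\section{Conclusion and Research Directions}

We have shown that justified near quota can be achieved for exhaustive committees in
polynomial time, and that it can be combined with lower and upper quota at the cost of a
single seat in one of the two. On graded profiles, no such cost arises. We have also seen
that choosing Thiele weights for each instance separately cannot reconcile lower and
upper quota.

The main remaining question is whether the tolerance can be removed on all profiles. It
matters most for small groups, since EJR+ up to one seat promises nothing to a group with
quota below $2$. In our proof, it stems from the run $R'$ of
Lemma~\ref{lem:interpolation}, which has to treat later candidates as if one absent
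candidate were present. An exact result would need another way to connect the two sides
of a decision. A second direction comes from the fact that the interpolation lemma uses
very little about approval ballots: only that removing a candidate lowers each
satisfaction by at most one. It may therefore help to complete partial committees under
other constraints, or with other ballot formats.

\end{document}
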